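\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\p}{\mathbb P}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bire}{\stackrel{\mathrm{bir}}{\sim}}

\begin{document}

\title[Severi--Brauer varieties and linear sections]
{Severi--Brauer varieties and linear sections of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem that Amitsur's conjecture holds
when the degree is not a prime power. The only geometric construction is a
linear section of a Segre variety.
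\end{abstract}

\maketitle

A Severi--Brauer variety $P$ over a field $k$ has a class $[P]\in\br(k)$.
The cyclic group $\langle P\rangle$ generated by this class is a birational
invariant \cite{Ami55}, and Amitsur's conjecture says that $\langle P\rangle$
and $\dim P$ determine $P$ up to birational equivalence. After partial results
of Roquette \cite{Roq64}, Tregub \cite{Tre91} and Krashen \cite{Kra03, Kra08},
Koll\'ar proved the following.

\begin{thm}[Koll\'ar \cite{Kol25}]\label{main.thm}
Fix a field $k$ and a positive integer $n$ that is divisible by two different
primes. Two Severi--Brauer $k$-varieties $P,Q$ of dimension $n-1$ are
birational iff $\langle P\rangle=\langle Q\rangle$.
\end{thm}

The difficult step is a birational formula for tensor products of coprime
degrees (Corollary~\ref{prod.cor}), which had been found earlier by Florence
\cite{Flo13}. We get it from the next statement, whose proof consists of
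cutting $P\times Y$ by $\dim Y$ general bilinear equations and looking at the
two projections.

\begin{thm}\label{split.thm}
Let $P,Y,Z$ be Severi--Brauer $k$-varieties such that
\[
\dim P=\dim Y+\dim Z,\qquad [P]+[Y]=[Z],\qquad \ind(Z)\mid\dim Y.
\]
Then $P\bire Y\times Z$.
\end{thm}

\begin{rems}\label{hist.rems}{\ }

(\ref{hist.rems}.1) Koll\'ar proves Corollary~\ref{prod.cor} by choosing a
splitting field of one factor and using Roquette's fibration over a Weil
restriction. He then describes that Weil restriction by means of a Grassmannian
and its universal family. Florence builds a chain of torus-equivariant maps that
follows the Euclidean algorithm, and then twists it. None of these constructions
is needed here. The passage from Corollary~\ref{prod.cor} to
Theorem~\ref{main.thm} in Paragraph~\ref{main.pf} is Koll\'ar's argument.

(\ref{hist.rems}.2) When $Z$ is a point, our map is a form of the classical
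determinantal Cremona transformation. Incidence varieties given by bilinear
equations are also the main tool of \cite[Sec.~2]{Flo13}.

(\ref{hist.rems}.3) The closest relative of Theorem~\ref{split.thm} is in the
work of Florence and van Garrel on the rationality of tori \cite{FvG17}. For
\'etale algebras $A,B$ of coprime dimensions $a,b$, they use the multiplication
of $A\otimes B$ to write $\p(A\otimes B)$ birationally as
$\p^{ua-1}\times\p^{vb-1}$, where $ua+vb=ab+1$. The same two dimensions occur
in our proof of Corollary~\ref{prod.cor}. We use general bilinear equations in
place of a multiplication law. Bertini's theorem then supplies all the
nondegeneracy, and no \'etale algebra or torus is involved.
\end{rems}

\subsection*{Background on Brauer classes}{\ }

Besides Bertini's theorem, we use only the textbook facts below; see
\cite[Secs.~4.5, 5.1--5.4]{GS06} and \cite{Art82}.

\begin{defn}
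A \emph{Severi--Brauer variety} of \emph{degree} $n$ is a $k$-variety $P$ that
becomes $\p^{n-1}$ over the algebraic closure $\bar k$. Equivalently, $P$ is the
variety $\SB(A)$ of $n$-dimensional right ideals of a central simple $k$-algebra
$A$ of dimension $n^2$. We set $[P]:=[A]$ and $\ind(P):=\ind(A)$, and write
$\br(k)$ additively. The class $[P]$ is compatible with field extensions.
A closed subscheme of $P$ is \emph{twisted linear} if over $\bar k$ it is a
nonempty linear subspace. Birational equivalence over $k$ is denoted by $\bire$.
\end{defn}

\begin{say}[Classical facts]\label{facts}
The following hold over every field $k$.

\smallskip
(\ref{facts}.1) A Severi--Brauer variety of class $\alpha$ and degree $n\geq 1$
exists iff $\ind(\alpha)\mid n$, and it is unique up to isomorphism. For
$\alpha=0$ it is $\p^{n-1}$. Also, $\ind(-\alpha)=\ind(\alpha)$.

\smallskip
(\ref{facts}.2) Every twisted linear subvariety of $P=\SB(A)$ has class $[P]$.
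The right ideals of $A$ give such subvarieties in every codimension
$0\leq c\leq\dim P$ that is divisible by $\ind(P)$.

\smallskip
(\ref{facts}.3) For $P=\SB(A)$ and $Q=\SB(B)$, the variety
$P\otimes Q:=\SB(A\otimes B)$ has class $[P]+[Q]$. Tensoring ideals defines a
closed embedding $P\times Q\hookrightarrow P\otimes Q$, which is a form of the
Segre embedding.

\smallskip
(\ref{facts}.4) (Brauer) If $P$ has degree $ab$ with $(a,b)=1$, then
$P\cong P_1\otimes P_2$, where $P_1,P_2$ have degrees $a,b$. The groups
$\langle P_1\rangle$ and $\langle P_2\rangle$ are the $a$-torsion and the
$b$-torsion subgroups of $\langle P\rangle$.

\smallskip
(\ref{facts}.5) (Amitsur) A class in $\br(k)$ vanishes over $k(P)$ iff it lies
in $\langle P\rangle$.
\end{say}

\subsection*{Proof of Theorem~\ref{split.thm} $\Rightarrow$
Theorem~\ref{main.thm}}{\ }

\begin{cor}[Florence, Koll\'ar]\label{prod.cor}
If the Severi--Brauer varieties $P_1,P_2$ have coprime degrees $a,b$, then
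\[
P_1\otimes P_2\bire P_1\times P_2\times\p^{(a-1)(b-1)}.
\]
\end{cor}

\begin{proof}
First we recover a well-known fact about Severi--Brauer varieties $X,X'$:
\[
X\bire X'\times\p^s\quad\text{if}\quad
[X']=\pm[X]\ \text{ and }\ s:=\dim X-\dim X'\geq 0.
\tag{\ref{prod.cor}.1}
\]
For the minus sign, this is Theorem~\ref{split.thm} for the triple
$(X,X',\p^s)$. For the plus sign, take $X''$ of class $-[X']$ and dimension
$\dim X'$. The minus case gives $X\bire X''\times\p^s$ and $X''\bire X'$.

By the Chinese remainder theorem, there is an integer $0\leq c<ab$ such that
\[
a\mid c+1\quad\text{and}\quad b\mid c.
\]
By (\ref{facts}.1) there are Severi--Brauer varieties $Y$ of class $-[P_1]$ and
degree $c+1\geq a$, and $Z$ of class $[P_2]$ and degree $ab-c\geq b$. Their
dimensions add up to $ab-1$, and $\ind(Z)\mid b\mid c=\dim Y$. So
Theorem~\ref{split.thm} and (\ref{prod.cor}.1) give
\[
P_1\otimes P_2\bire Y\times Z\bire
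\bigl(P_1\times\p^{c+1-a}\bigr)\times\bigl(P_2\times\p^{ab-c-b}\bigr).
\]
The two exponents add up to $(a-1)(b-1)$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
If $P\bire Q$, then $\langle P\rangle=\langle Q\rangle$ by (\ref{facts}.5).

Conversely, let $\langle P\rangle=\langle Q\rangle$. Write $n=ab$ with coprime
$a,b\geq2$, and set $r:=(a-1)(b-1)$. By (\ref{facts}.4) we have
$P\cong P_1\otimes P_2$ and $Q\cong Q_1\otimes Q_2$, with factors of degrees
$a,b$ and with $\langle P_i\rangle=\langle Q_i\rangle$. By (\ref{facts}.5) and
(\ref{facts}.1), each of $P_i,Q_i$ is a projective space over the function field
of the other. Hence
\[
P_i\times\p^{\dim P_i}\bire P_i\times Q_i\bire Q_i\times\p^{\dim P_i}.
\]
As $r\geq\dim P_i$, it follows that $P_i\times\p^r\bire Q_i\times\p^r$ for
$i=1,2$. Together with Corollary~\ref{prod.cor}, this yields
\[
P\bire P_1\times P_2\times\p^r\bire Q_1\times P_2\times\p^r
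\bire Q_1\times Q_2\times\p^r\bire Q,
\]
as required. \qed
\end{say}

\subsection*{Proof of Theorem~\ref{split.thm}}{\ }

We use Bertini's theorem in the following form, valid in every characteristic
\cite[Cor.~6.11]{Jou83}. If $W\subset\p^N_{\bar k}$ is a smooth, irreducible,
closed subvariety and $0\leq c<\dim W$, then the scheme $W\cap L$ is smooth and
irreducible of dimension $\dim W-c$ for all $L$ in a dense open subset of the
Grassmannian of codimension $c$ linear subspaces. It carries over to
Severi--Brauer varieties.

\begin{lem}\label{bertini.lem}
Let $R$ be a Severi--Brauer variety over an infinite field $k$, and
$W\subset R$ a smooth, geometrically irreducible, closed subvariety. Let
$0\leq c<\dim W$ be a multiple of $\ind(R)$. Then there is a twisted linear
$L\subset R$ of codimension $c$ such that the scheme $W\cap L$ is integral of
dimension $\dim W-c$.
\end{lem}

\begin{proof}
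By (\ref{facts}.2), $R=\SB(A)$ contains a twisted linear $L_0$ of
codimension $c$. Write $A_{\bar k}=\End(V)$, so that $R_{\bar k}=\p(V)$.
Since $\GL(V)$ is transitive on the Grassmannian, $gL_0$ satisfies the
conclusion of Bertini's theorem for all $g$ in a nonempty open subset of
$\GL(V)$. Since $k$ is infinite, the $k$-vector space $A$ is Zariski dense in
$\End(V)$, so this open set contains some $g\in A^\times$. Such a $g$ acts on
$R$ over $k$, and we take $L:=gL_0$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{split.thm}]
If $k$ is finite (so that $\br(k)=0$), or if $\dim P=0$, then $P,Y,Z$ are
projective spaces and the claim is clear.

Otherwise, set $c:=\dim Y$. The variety $P\otimes Y$ has class $[Z]$, so its
index divides $c$. By Lemma~\ref{bertini.lem}, there is a twisted linear
$L\subset P\otimes Y$ of codimension $c$ such that
\[
\Gamma:=(P\times Y)\cap L
\]
is integral and $\dim\Gamma=\dim P$.

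Over $\bar k$, the scheme $\Gamma$ is defined in $\p^{\dim P}\times\p^c$ by $c$
bilinear equations. Thus every geometric fiber of either projection is defined
by $c$ linear equations in a projective space of dimension $\geq c$, and so it
is a nonempty linear space. In particular, both projections are surjective, and
their generic fibers are twisted linear subvarieties of $Y_{k(P)}$ and of
$P_{k(Y)}$.

The generic fiber of $\Gamma\to P$ has dimension $\dim\Gamma-\dim P=0$. Being
twisted linear, it is a single reduced $k(P)$-point. Thus $\Gamma\bire P$.

The generic fiber of $\Gamma\to Y$ has dimension $\dim\Gamma-\dim Y=\dim Z$.
By (\ref{facts}.2), its class is the image of $[P]=[Z]-[Y]$ in
$\br\bigl(k(Y)\bigr)$, and $[Y]$ vanishes there by (\ref{facts}.5). So this
fiber has the same dimension and class as $Z_{k(Y)}$, and the two are isomorphic
by (\ref{facts}.1). Thus $\Gamma\bire Y\times Z$. \qed
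\end{say}

\end{document}
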